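\documentclass[11pt,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amsthm,amssymb,amsmath}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\one{\mathbf 1}
\def\Hol{\text{-H\"ol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumptionalt}{Assumption}
\newenvironment{assumptionp}[1]{\renewcommand\theassumptionalt{#1}\assumptionalt}{\endassumptionalt}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp growth conditions for Young BSDEs]{Backward stochastic differential equations with nonlinear Young drivers: sharp growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
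We determine how fast the driver $\eta(t,x)$ may grow in space in a backward stochastic differential equation containing the nonlinear Young integral $\int_t^Tg(Y_r)\eta(dr,X_r)$, where $g\in C^2_b$. For a driver that is $\tau$-H\"older in time and grows like $|x|^\kappa$, Song, Zhang and Zhang proved existence, and uniqueness for Markovian data, when $\kappa<2\tau-1$. We prove existence for every $\kappa$, in every dimension and throughout the Young regime. For path-dependent data of linear growth, uniqueness holds if $\kappa\le2\tau(2\tau-1)$ for systems and if $\kappa\le2\tau^2/(2-\tau)$ for scalar equations. For Markovian data and a uniformly elliptic diffusion, it holds if $\kappa\le2\tau$. All three bounds are optimal: above each of them we construct an equation with a bounded terminal value and two solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented filtration $(\F_t)$. This paper concerns the $\R^N$-valued backward stochastic differential equation (BSDE)
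\begin{equation}\label{e:BSDE}
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)dr+\sum_{i=1}^M\int_t^Tg_i(Y_r)\eta_i(dr,X_r)-\int_t^TZ_rdW_r,\quad t\in[0,T].
\end{equation}
Here $X$ is a diffusion with bounded coefficients, the random generator $f$ is Lipschitz in $(y,z)$, and $g_i\in C_b^2$. The deterministic driver $\eta$ is $\tau$-H\"older in time and $\lambda$-H\"older in space, with $\tau+\lambda/2>1$. The integral against it is a \emph{nonlinear Young integral} \cite{CG,HL}. We ask how fast $\eta$ may grow as $|x|\to\infty$.

\subsection{Motivations and difficulties}

For drivers that do not depend on $x$, equations of this kind were introduced by Diehl--Friz \cite{DF} and Diehl--Zhang \cite{DZ}; see \cite{BS,FSZZ} for recent developments. Song--Zhang--Zhang treated bounded space-time drivers in \cite{I}, and drivers of growth $|x|^\kappa$ in \cite{II}. The second case is the one needed for SPDEs driven by a fractional Brownian sheet. Theorem~1 of \cite{II} gives a solution of \eqref{e:BSDE} if
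\begin{equation}\label{e:old}
\kappa<2\tau-1,
\end{equation}
under growth and regularity conditions on $\xi$. Theorem~2 there gives uniqueness in the same range, for Markovian data and under a condition on the regular boundary points of balls. Since $\kappa\ge\lambda>2-2\tau$, condition \eqref{e:old} forces $\tau>3/4$. For linear equations and Brownian $X$, however, $\kappa<2\tau$ is enough \cite[Theorem~3]{II}. It is thus natural to ask how much of the loss is due to the nonlinearity. A restriction to slowly growing noise also appears in the whole-space theory of the more singular generalized parabolic Anderson model \cite{ShZZ}. There are three difficulties.

First, the localization method of \cite{II} produces a Cauchy sequence by weighing the Lipschitz constant of a localized solution map against the probability that $X$ leaves a large ball. This approach is tied to uniqueness, which turns out to fail for large $\kappa$. We use instead the compactness of closed balls in $\R^N$. At each exit time we switch to another approximate solution, chosen according to the past, and correct the solution before that time. Such random indices are used by Kabanov--Stricker \cite{KS}, and the successive corrections follow the classical Mittag-Leffler argument. Limit sets and pasting are also used by Wang \cite{Wang}, for a quadratic system without uniqueness.

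Second, for uniqueness we keep the localization idea of \cite{II}, but we need the true size of the Lipschitz constant. If the driver has H\"older norm $A$ and the solutions are bounded by $B$, we bound it by
\begin{equation}\label{e:rate}
C\exp\big\{C(AB^{2-2\tau})^{1/\tau}\big\}.
\end{equation}
The corresponding estimate in \cite{II} has $AB$ in place of $AB^{2-2\tau}$. Our proof rests on an endpoint version of the sublinear estimate \cite[Lemma~2.1]{I} and on greedy partitions, as in Cass--Litterer--Lyons \cite{CLL}.

Third, in the Markovian case $B$ has to be removed from \eqref{e:rate}. We show that for an elliptic diffusion only the oscillation of $t\mapsto u(t,x)$ at fixed $x$ matters, where $Y_t=u(t,X_t)$. The proof combines a sublinear Schauder estimate (cf.\ \cite{CFW}), the It\^o--Tanaka trick \cite{FGP}, sewing in $L^2(\Omega)$ (cf.\ \cite{Le}), and T\"acklind's iteration \cite{Ta}.

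\subsection{A summary of results}

Theorems~\ref{thm:ex}--\ref{thm:markov} give the following ranges. In the table the data have linear growth; Theorem~\ref{thm:un} gives the sharp condition for every polynomial growth rate.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
 & \cite{II} & this paper\\ \hline
existence & $\kappa<2\tau-1$ & every $\kappa$\\
uniqueness, path-dependent data, $N\ge2$ & not treated & $\kappa\le2\tau(2\tau-1)$\\
uniqueness, path-dependent data, $N=1$ & not treated & $\kappa\le2\tau^2/(2-\tau)$\\
uniqueness, Markovian data, elliptic $X$ & $\kappa<2\tau-1$ & $\kappa\le2\tau$
\end{tabular}
\end{center}

Theorem~\ref{thm:sharp} shows that the three uniqueness ranges are optimal, for all $d,N,M$ and all admissible $\tau,\lambda$. The Markovian counterexample is an analogue of the explosion of branching diffusions with superquadratic rate (cf.\ \cite{Er}). The other counterexamples are built on a strict local martingale, a known source of non-uniqueness for BSDEs \cite{Xing}. As an application, we obtain a nonlinear Feynman--Kac formula for a fractional Brownian sheet with Hurst parameters $(H_0,H,\dots,H)$ when $H_0+H/2>1$ and $dH<2H_0$. The condition in \cite[Section~3.1]{II} is $dH<2H_0-1$.

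As in \cite{II}, the function $g$ is bounded. For Markovian data and a \emph{degenerate} diffusion, Theorem~\ref{thm:un} improves on \cite{II}, but we do not determine the optimal exponent within that subclass.

Section~\ref{sec:main} proves existence and uniqueness, Section~\ref{sec:sharp} contains the counterexamples, and Section~\ref{sec:app} the application. Auxiliary estimates are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\subsection{Notations}

\begin{itemize}
\item {\it Constants:} $a\lesssim b$ means $a\le Cb$. Constants may change from line to line, and do not depend on the indices $j,k,n$ unless this is indicated. We write $\E_S$ and $\P_S$ for conditioning on $\F_S$.

\item {\it Paths:} $\|y\|_{\infty;[s,t]}$, $\|y\|_{p;[s,t]}$ and $\|y\|_{\tau\Hol;[s,t]}$ denote the uniform norm, the $p$-variation and the H\"older seminorm. The \emph{truncated variation} is
\[
V_{s,t}(y):=\sup_{s=t_0<\dots<t_n=t}\ \sum_i\big(|y_{t_{i+1}}-y_{t_i}|\wedge1\big)^p .
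\]
It is the $p$-th power of the $p$-variation for the metric $|y-y'|\wedge1$. Hence it is continuous and superadditive if $y$ is continuous with finite $p$-variation \cite[Proposition~5.8]{FV}. We omit the interval when it is clear.

\item {\it Drivers:} Put $\eta_{s,t}(x):=\eta(t,x)-\eta(s,x)$ and, for $r\ge1$,
\[
[\eta]_r:=\sup_{s<t}\ \sup_{|x|,|y|\le r,\ x\ne y}\ \frac1{(t-s)^\tau}\Big(|\eta_{s,t}(x)|+r^\lambda\frac{|\eta_{s,t}(x)-\eta_{s,t}(y)|}{|x-y|^\lambda}\Big).
\]
For $\beta\ge0$ we always set $\kappa:=\lambda+\beta$, and we write $\eta\in C^{\tau,\lambda;\beta}$ if $[\eta]_r\lesssim r^\kappa$. With the normalization $\eta(0,\cdot)=0$, this is the space used in \cite{II}.

\item {\it Solutions:} We consider pairs $(Y,Z)$ where $Y$ is continuous and adapted, $Z$ is progressively measurable, and
\[
\|(Y,Z)\|_{[s,t]}:=\|Y\|_{\infty;[s,t]}+\|Y\|_{p;[s,t]}+\|Z\|_{L^2(s,t)}
\]
is a.s.\ finite on the interval under consideration. The space $\mathfrak H_{p,q}$ consists of the pairs with $\|(Y,Z)\|_{[0,T]}\in L^q(\Omega)$. A \emph{solution} of \eqref{e:BSDE} is a pair that satisfies the equation and has $\|Y\|_{\infty;[0,T]}\in L^q(\Omega)$ for some $q>1$. Uniqueness refers to this whole class.
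\end{itemize}

\section{BSDEs with unbounded drivers}\label{sec:main}

The following three assumptions are in force throughout.

\begin{assumptionp}{(H0)}\label{H0}
$p>2$, $\tau\in(1/2,1]$, $\lambda\in(0,1]$ and $\tau+\lambda/p>1$.
\end{assumptionp}

\begin{assumptionp}{(A0)}\label{A0}
$X_t=x+\int_0^tb(r,X_r)dr+\int_0^t\sigma(r,X_r)dW_r$ in $\R^d$, where $b$ and $\sigma$ are bounded, measurable, and Lipschitz in space uniformly in time.
\end{assumptionp}

\begin{assumptionp}{(A1)}\label{A1}
$\log^+[\eta]_r=o(r^2)$ as $r\to\infty$. The function $g=(g_1,\dots,g_M):\R^N\to\R^{N\times M}$ is $C^2$, and $g,\nabla g,\nabla^2g$ are bounded. The generator $f$ is progressively measurable and Lipschitz in $(y,z)$ with a deterministic constant. We write $f^0_t:=f(t,0,0)$.
\end{assumptionp}

The assumptions below are used only for uniqueness.

\begin{assumptionp}{(T)}\label{T}
For some $m\ge0$, $|\xi|\lesssim(1+\|X\|_{\infty;[0,T]})^m$ and $|f^0_t|\lesssim(1+\|X\|_{\infty;[0,t]})^m$.
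\end{assumptionp}

\begin{assumptionp}{(M)}\label{M}
The coefficients $b,\sigma$ do not depend on time, and $\sigma\sigma^\top$ is uniformly positive definite. The generator is $f(t,X_t,y,z)$ for a deterministic Borel function $f$, uniformly Lipschitz in $(y,z)$, and $\xi=h(X_T)$. Moreover,
\[
|f(t,x,0,0)|\lesssim1+|x|^2,\qquad|h(x)-h(x')|\lesssim(1+|x|+|x'|)|x-x'|.
\]
\end{assumptionp}

\subsection{The existence}

Let $\pi_k$ be the projection of $\R^d$ onto the ball $\{|x|\le k\}$, and set
\begin{equation}\label{e:etak}
\eta^k(t,x):=k\int_0^{1/k}\eta\big((t+r)\wedge T,\pi_kx\big)dr .
\end{equation}
Then $\partial_t\eta^k$ is bounded and continuous, and $[\eta^k]_r\le[\eta]_r$. Define
\[
R_t:=1+|X_0|+\|X\|_{p;[0,t]},\qquad\Lambda_t:=\int_0^t\eta(dr,X_r),\qquad\Lambda^k_t:=\int_0^t\partial_r\eta^k(r,X_r)dr .
\]
The process $R$ is continuous, adapted and nondecreasing, and $1+\|X\|_{\infty;[0,t]}\le R_t$. The nonlinear integral in \eqref{e:BSDE} equals the ordinary Young integral $\int g(Y)d\Lambda$; see \cite[Section~2.1]{I}. Fix $\tau'<\tau$ with $\tau'+\lambda/p>1$.

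\begin{lemma}\label{lem:X}
For $s<t$ and $r>0$,
\begin{equation}\label{e:tail}
\P_s\{R_t-R_s\ge r\}\le C\exp\{-r^2/(C(t-s))\}.
\end{equation}
Moreover, $\|\Lambda\|_{\tau\Hol;[0,t]}+\|\Lambda^k\|_{\tau\Hol;[0,t]}\lesssim[\eta]_{R_t}$, and
\begin{equation}\label{e:approx}
\|\Lambda-\Lambda^k\|_{\tau'\Hol;[0,t]}\lesssim k^{\tau'-\tau}[\eta]_{R_t}\quad\text{on }\{R_t\le k\}.
\end{equation}
\end{lemma}

\begin{proof}
Each component of the martingale part of $X$ is a Brownian motion run with a clock of bounded speed. Hence $R_t-R_s\le\|X\|_{p;[s,t]}\lesssim\sqrt{t-s}\,(1+\zeta_1+\dots+\zeta_d)$, where each $\zeta_i$, given $\F_s$, has the law of the $p$-variation of a Brownian motion on $[0,1]$. Fernique's theorem gives \eqref{e:tail}.

For $r_1<r_2\le t$, the sewing lemma gives
\[
|\Lambda_{r_2}-\Lambda_{r_1}-\eta_{r_1,r_2}(X_{r_1})|\lesssim[\eta]_{R_t}R_t^{-\lambda}(r_2-r_1)^\tau\|X\|^\lambda_{p;[r_1,r_2]}\le[\eta]_{R_t}(r_2-r_1)^\tau .
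\]
This proves the bound for $\Lambda$, and likewise for $\Lambda^k$. On a ball of radius $r\le k$, the increments of $\eta-\eta^k$ obey the bounds defining $[\eta]_r$, with $(t-s)^\tau$ replaced by $2((t-s)\wedge k^{-1})^\tau\le2k^{\tau'-\tau}(t-s)^{\tau'}$. The same argument with exponent $\tau'$ gives \eqref{e:approx}.
\end{proof}

Let $S_0\le S_1\le T$ be stopping times and $q>1$. Suppose that $dY=-d\Gamma+ZdW$ on $[S_0,S_1]$, with $\Gamma$ continuous and $\|Z\|_{L^2(S_0,S_1)}\in L^q(\Omega)$. Then $Y_t=\E_t[Y_{S_1}+\Gamma_{S_1}-\Gamma_t]$ on this interval. The inequalities of Doob and Burkholder--Davis--Gundy, the latter also in its $p$-variation form \cite{Lep}, give
\begin{equation}\label{e:linear}
\E_{S_0}\big[\|(Y,Z)\|^q_{[S_0,S_1]}\big]\lesssim\E_{S_0}\big[|Y_{S_1}|^q+\|\Gamma\|^q_{p;[S_0,S_1]}\big].
\end{equation}

In the next two propositions $\Lambda$ may be any adapted process with $\tau$-H\"older paths, and we consider
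\begin{equation}\label{e:gen}
dY_t=-f(t,Y_t,Z_t)dt-g(Y_t)d\Lambda_t+Z_tdW_t .
\end{equation}
The constants depend only on $T,p,q,\tau$, the dimensions, the $C^2_b$ norm of $g$ and the Lipschitz constant of $f$.

\begin{proposition}\label{prop:apriori}
Let $(Y,Z)$ satisfy \eqref{e:gen} on $[S_0,S_1]$, and put
\[
a:=\|\Lambda\|_{\tau\Hol;[S_0,S_1]}(S_1-S_0)^\tau,\qquad\Theta:=1+|Y_{S_1}|+\int_{S_0}^{S_1}|f^0_r|dr+a^{\frac1{2\tau-1}} .
\]
If $\Theta$ and $\|Y\|_{\infty;[S_0,S_1]}$ belong to $L^q(\Omega)$, where $q>1$, then
\[
\E_{S_0}\big[\|(Y,Z)\|^q_{[S_0,S_1]}+V_{S_0,S_1}(Y)^{q/2}\big]\lesssim\E_{S_0}[\Theta^q].
\]
\end{proposition}

\begin{proof}
Write $\mathcal M=\int ZdW$, $I=\int g(Y)d\Lambda$, $A=\|\Lambda\|_{\tau\Hol}$ and $F=\int_{S_0}^{S_1}|f(r,Y_r,Z_r)|dr$. By \eqref{e:young1} and $p>1/\tau$,
\[
(|I_t-I_s|\wedge1)^p\lesssim A^{1/\tau}(t-s)+A(t-s)^\tau V_{s,t}(Y)^{1-\tau}.
\]
Summing over a partition and using H\"older's inequality, we get $V(I)\lesssim a^{1/\tau}+aV(Y)^{1-\tau}$. Since $V(Y)\lesssim V(\mathcal M)+F+V(I)$, Young's inequality gives
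\begin{equation}\label{e:VY}
V(Y)\lesssim V(\mathcal M)+F+a^{1/\tau}.
\end{equation}
Insert this into \eqref{e:young1} and apply Young's inequality again, noting that $2-2\tau<1$ and $2\tau-1\le\tau$. For every $\varepsilon>0$ we obtain
\begin{equation}\label{e:I}
\|I\|_p\le\varepsilon V(\mathcal M)^{1/2}+CF+C_\varepsilon\big(1+a^{\frac1{2\tau-1}}\big),
\end{equation}
with $C$ independent of $\varepsilon$.

Assume first that $S_1-S_0\le\varepsilon^2\le1$ and $\|Z\|_{L^2(S_0,S_1)}\in L^q(\Omega)$. Then $F\lesssim\Theta+\varepsilon(\|Y\|_\infty+\|Z\|_{L^2(S_0,S_1)})$. By \eqref{e:linear}, \eqref{e:I} and Lemma~\ref{lem:mart},
\[
\E_{S_0}\big[\|(Y,Z)\|^q\big]\le C_\varepsilon\E_{S_0}[\Theta^q]+C\varepsilon^q\,\E_{S_0}\big[\|Y\|^q_\infty+\|Z\|^q_{L^2(S_0,S_1)}\big].
\]
For a fixed small $\varepsilon$ the last term can be absorbed. To see that the assumption on $Z$ is automatic, apply this bound up to the first time $\int_{S_0}^\cdot|Z|^2dr$ reaches $n$. The corresponding $\Theta$ is at most $\Theta+\|Y\|_\infty$, and we may let $n\to\infty$. For a general interval, iterate the bound backwards along the times $(S_0+j\varepsilon^2)\wedge S_1$. Finally, \eqref{e:VY} and Lemma~\ref{lem:mart} give the bound for $V(Y)$.
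\end{proof}

\begin{proposition}\label{prop:stab}
Let $s<t$, let $S$ be a stopping time with values in $[s,t]$, and let $\Omega_0\in\F_s$. Suppose that $(Y,Z)$ and $(Y',Z')$ satisfy \eqref{e:gen} on $[s,S]$ with drivers $\Lambda$ and $\Lambda'$. Assume that for constants $A,B\ge1$, on $\Omega_0$ and over $[s,S]$,
\[
\|\Lambda\|_{\tau\Hol}\vee\|\Lambda'\|_{\tau\Hol}\le A,\qquad\|Y\|_\infty\vee\|Y'\|_\infty\vee\int_s^S|f^0_r|dr\le B .
\]
Put $\mathcal E:=\int g(Y')d(\Lambda-\Lambda')$ and $\zeta:=|Y_S-Y'_S|+\|\mathcal E\|_{p;[s,S]}$. Then
\[
\big\|\one_{\Omega_0}\|(Y-Y',Z-Z')\|_{[s,S]}\big\|_{L^2}\le C\exp\big\{C(t-s)(AB^{2-2\tau})^{1/\tau}\big\}\,\|\one_{\Omega_0}\zeta\|_{L^4}.
\]
\end{proposition}

\begin{proof}
Passing to $\P(\,\cdot\,|\Omega_0)$, we may assume $\Omega_0=\Omega$. Let $K\ge1$ and $c\in(0,1]$ be constants to be chosen, and put $\delta:=c(AB^{2-2\tau})^{-1/\tau}$. Define $S_0:=s$,
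\[
S_{j+1}:=S\wedge(S_j+\delta)\wedge\inf\{r\ge S_j:V_{S_j,r}(Y)+V_{S_j,r}(Y')\ge KB^2\},
\]
$J:=\inf\{j:S_j=S\}$, and $\Delta_j:=\|(Y-Y',Z-Z')\|_{[S_j,S_{j+1}]}$. Since $A\delta^\tau\le1$, Proposition~\ref{prop:apriori} gives
\begin{equation}\label{e:local}
\E_{S_j}\big[\Delta_j^2+V_{S_j,S_{j+1}}(Y)+V_{S_j,S_{j+1}}(Y')\big]\le C_1B^2 .
\end{equation}
By \eqref{e:young2}, the drift of $Y-Y'$ on $[S_j,S_{j+1}]$ has $p$-variation at most
\[
C\big(\delta^{1/2}+A\delta^\tau(KB^2)^{1-\tau}\big)\Delta_j+\|\mathcal E\|_{p;[s,S]}\le C\big(c^{1/2}+c^\tau K^{1-\tau}\big)\Delta_j+\|\mathcal E\|_{p;[s,S]} .
\]
If $c$ is small enough in terms of $K$, then \eqref{e:linear} yields
\begin{equation}\label{e:onestep}
\E_{S_j}[\Delta_j^2]\le C_0\,\E_{S_j}\big[|Y_{S_{j+1}}-Y'_{S_{j+1}}|^2+\|\mathcal E\|^2_{p;[s,S]}\big].
\end{equation}
The constants $C_0\ge1$ and $C_1$ do not depend on $K$. We fix $K:=4C_0^2(1+C_1)$, and then $c$.

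Call an index $i$ \emph{short} if $S_{i+1}<S\wedge(S_i+\delta)$. By \eqref{e:local}, this has conditional probability at most $C_1/K$ given $\F_{S_i}$. So the number $\nu_j$ of short indices $i<j$ satisfies $\E[K^{\nu_j}]\le(1+C_1)^j$. If $J>j$, then $\nu_j\ge j-(t-s)/\delta$. Therefore
\begin{equation}\label{e:J}
\P\{J>j\}\le K^{(t-s)/\delta}(2C_0)^{-2j}.
\end{equation}

Let $x_j:=\E[\Delta_j^2\one_{\{J>j\}}]$. From \eqref{e:onestep},
\[
x_j\le C_0x_{j+1}+C_0\|\zeta\|^2_{L^4}\,\P\{J>j\}^{1/2}.
\]
By \eqref{e:local} and \eqref{e:J}, $C_0^jx_j\to0$. Iteration thus gives $x_j\le2C_02^{-j}K^{(t-s)/(2\delta)}\|\zeta\|^2_{L^4}$. The claim follows from $\|(Y-Y',Z-Z')\|_{[s,S]}\le\zeta+\sum_j\Delta_j\one_{\{J>j\}}$.
\end{proof}

\begin{theorem}\label{thm:ex}
Assume \ref{H0}, \ref{A0} and \ref{A1}. If $\xi$ is $\F_T$-measurable and $|\xi|+\int_0^T|f^0_r|dr\in L^q(\Omega)$ for some $q>1$, then \eqref{e:BSDE} has a solution in $\mathfrak H_{p,q}$. In particular, this holds for every $\beta\ge0$ and every $\eta\in C^{\tau,\lambda;\beta}$.
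\end{theorem}

\begin{proof}
\textbf{Step 1.} We construct a family of approximate solutions. By \eqref{e:tail} and \ref{A1},
\[
\Theta:=1+|\xi|+\int_0^T|f^0_r|dr+[\eta]_{R_T}^{1/(2\tau-1)}\in L^q(\Omega).
\]
Let $H_t:=(\E_t[\Theta^q])^{1/q}$, which is continuous. For $n\ge n_0>R_0+H_0$, put $T_n:=T\wedge\inf\{t:R_t+H_t\ge n\}$. Almost surely, $T_n=T$ for large $n$. Also $\int_0^{T_n}|f_r^0|dr\le H_{T_n}\le n$.

With driver $\Lambda^k$, equation \eqref{e:gen} is a Lipschitz BSDE. It has an $L^q$ solution $(Y^k,Z^k)$ with terminal value $\xi$ \cite[Theorem~4.2]{BDHPS}. By Proposition~\ref{prop:apriori} and Lemma~\ref{lem:X},
\begin{equation}\label{e:unif}
\E_S\big[\|(Y^k,Z^k)\|^q_{[S,T]}\big]\lesssim H_S^q\quad\text{for all stopping times }S\le T .
\end{equation}

Given $n$, $k$ and an $\F_{T_n}$-measurable integer $\mu\ge k$, define a \emph{pasted pair} as follows. On $[T_n,T]$ it equals $(Y^\mu,Z^\mu)$. On $[0,T_n]$ it is the solution of the Lipschitz BSDE with driver $\Lambda^k$ and the bounded terminal value $Y^\mu_{T_n}$. By \eqref{e:unif}, this pair is in $\mathfrak H_{p,q}$. It satisfies \eqref{e:gen} with the adapted driver whose increments are those of $\Lambda^k$ before $T_n$ and those of $\Lambda^\mu$ afterwards. This driver obeys the bounds stated for $\Lambda^k$ in Lemma~\ref{lem:X}. Hence Proposition~\ref{prop:apriori} shows that all pasted pairs satisfy \eqref{e:unif} with one constant. In particular, their first components are bounded by $CH_t$.

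Let $(Y,Z)$ and $(Y',Z')$ be any two pasted pairs whose approximation indices are all at least $k\ge n+1$. Apply Proposition~\ref{prop:stab} on $[0,T_{n+1}]$. By \eqref{e:approx} and \eqref{e:young1} with exponent $\tau'$, we have $\|\mathcal E\|_p\le C_nk^{\tau'-\tau}(1+V(Y'))^{1/2}$ there. Proposition~\ref{prop:apriori} with exponent $4$ bounds the last factor in $L^4$. Thus
\begin{equation}\label{e:Cn}
\big\|\|(Y-Y',Z-Z')\|_{[0,T_{n+1}]}\big\|_{L^2}\le C_n\big(\|Y_{T_{n+1}}-Y'_{T_{n+1}}\|_{L^4}+k^{\tau'-\tau}\big),
\end{equation}
where $C_n$ depends neither on $k$ nor on the two pairs.

\textbf{Step 2.} We choose the indices. For almost every $\omega$, the sequence $(Y^i_{T_{n+1}}(\omega))_{i\ge1}$ lies in a ball of $\R^N$ of radius $C(n+1)$. So its distance to the set of its cluster points tends to zero. This means that
\[
d_n(k):=\sup_{i\ge k}\ \liminf_{j\to\infty}|Y^i_{T_{n+1}}-Y^j_{T_{n+1}}|\longrightarrow0\quad\text{as }k\to\infty,
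\]
almost surely and boundedly. Choose increasing integers $k_n\ge n+1$ such that
\[
C_n\big(\|d_n(k_n)\|_{L^4}+k_n^{-1}+k_n^{\tau'-\tau}\big)\le2^{-n}.
\]
Set $\mu_{n_0}:=k_{n_0}$ and
\[
\mu_{n+1}:=\min\big\{j\ge k_{n+1}:|Y^j_{T_{n+1}}-Y^{\mu_n}_{T_{n+1}}|\le d_n(k_n)+k_n^{-1}\big\}.
\]
Since $\mu_n\ge k_n$, this minimum is finite, and it is $\F_{T_{n+1}}$-measurable.

Let $(\tilde Y^n,\tilde Z^n)$ be the pasted pair with parameters $(n,k_n,\mu_n)$. At time $T_{n+1}$, the processes $\tilde Y^n$ and $\tilde Y^{n+1}$ equal $Y^{\mu_n}_{T_{n+1}}$ and $Y^{\mu_{n+1}}_{T_{n+1}}$. So \eqref{e:Cn} gives
\[
\big\|\|(\tilde Y^{n+1}-\tilde Y^n,\tilde Z^{n+1}-\tilde Z^n)\|_{[0,T_{n+1}]}\big\|_{L^2}\le2^{-n}.
\]
As $T_n=T$ eventually, $(\tilde Y^n,\tilde Z^n)$ converges a.s.\ in the norm $\|\cdot\|_{[0,T]}$. The limit is in $\mathfrak H_{p,q}$ by Fatou's lemma. The Lebesgue integrals converge a.s., the Young integrals converge a.s.\ by Lemma~\ref{lem:young} and \eqref{e:approx}, and the It\^o integrals converge in probability. Hence the limit satisfies \eqref{e:BSDE}.
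\end{proof}

\begin{remark}
In \ref{A1}, $o(r^2)$ cannot be replaced by $O(r^2)$. Take $X=W$, $g=1$, $f=\xi=0$ and $\eta(t,x)=te^{|x|^2/T}$. Then $\E[\Lambda_T]=\infty$, so there is no solution in $\mathfrak H_{p,q}$.
\end{remark}

\subsection{The uniqueness}

Put $\tau_N:=\tau$ if $N=1$, and $\tau_N:=2\tau-1$ if $N\ge2$.

\begin{theorem}\label{thm:un}
Assume \ref{H0}, \ref{A0}, \ref{A1}, \ref{T} and $\eta\in C^{\tau,\lambda;\beta}$. Suppose that
\begin{equation}\label{e:cond}
\kappa+2(1-\tau)\gamma\le2\tau,\qquad\text{where }\gamma:=m\vee\frac\kappa{\tau_N}.
\end{equation}
Then \eqref{e:BSDE} has exactly one solution. It belongs to $\bigcap_{q>1}\mathfrak H_{p,q}$ and satisfies $|Y_t|\lesssim R_t^\gamma$.
\end{theorem}

\begin{remark}
Condition \eqref{e:cond} says that $\kappa+2(1-\tau)m\le2\tau$ and $\kappa\le\kappa_N$, where
\[
\kappa_1:=\frac{2\tau^2}{2-\tau},\qquad\kappa_N:=2\tau(2\tau-1)\quad(N\ge2).
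\]
For $m\le1$ the second inequality implies the first, because $\kappa_N\ge\tau_N$. (For $N=1$ this uses $\tau\ge2/3$, which follows from $2-2\tau<\kappa\le\kappa_1$.) The hypotheses of Theorems~1 and~2 of \cite{II} imply \eqref{e:cond}. Indeed, they give \ref{T} with some $m>\kappa/(2\tau-1)$ such that $\kappa+m<2\tau$; see \cite[Remark~2.3]{II}.
\end{remark}

For $s<t$ and $n\ge1$ we shall use the localization
\begin{equation}\label{e:loc}
\Omega_0:=\{R_s\le n\},\qquad S:=t\wedge\inf\{r\ge s:R_r\ge2n\}.
\end{equation}
On $\Omega_0$ we have $R_S\le2n$. Moreover, $S=t$ unless $R_t\ge2n$, and by \eqref{e:tail},
\begin{equation}\label{e:exit}
\P_s\{R_t\ge2n\}\le C\exp\{-n^2/(C(t-s))\}\quad\text{on }\Omega_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
A solution exists by Theorem~\ref{thm:ex}. Let $(Y,Z)$ be any solution, and put $\gamma':=m\vee\frac\kappa{2\tau-1}$. By Proposition~\ref{prop:apriori} and Lemma~\ref{lem:X}, for some $q>1$,
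\begin{equation}\label{e:poly}
|Y_t|\lesssim\big(\E_t[R_T^{q\gamma'}]\big)^{1/q}\lesssim R_t^{\gamma'}.
\end{equation}
Applying the proposition again, we find that $(Y,Z)$ is in every $\mathfrak H_{p,q}$. So far \eqref{e:cond} has not been used.

\textbf{Step 1.} We prove $|Y_t|\lesssim R_t^\gamma$. In view of \eqref{e:poly}, we may assume $N=1$ and $\tau<1$. Then \eqref{e:cond} gives $\kappa<2\tau$. Use \eqref{e:loc} with $t=T$, and work on $\Omega_0$. Let $J:=\lceil n^{\kappa/\tau}\rceil$, $\delta:=(T-s)/J$ and $S_i:=(s+i\delta)\wedge S$.

Fix a constant $c\ge n^m$. On $\{Y_{S_i}>c\}$, let $S':=S_{i+1}\wedge\inf\{r\ge S_i:Y_r=c\}$. Then $|Y_{S'}-c|\le(Y_{S_{i+1}}-c)^+$. The pair $(Y-c,Z)$ satisfies \eqref{e:gen} with translated coefficients, and $|f(r,c,0)|\lesssim c$ for $r\le S$. Since $n^\kappa\delta^\tau\lesssim1$, Proposition~\ref{prop:apriori} on $[S_i,S']$ gives
\begin{equation}\label{e:level}
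\big(Y_{S_i}-c-C_0(1+\delta c)\big)^+\le C_0\big(\E_{S_i}\big[|(Y_{S_{i+1}}-c)^+|^2\big]\big)^{1/2}.
\end{equation}
This inequality is trivial on $\{Y_{S_i}\le c\}$.

Choose $c_J=Cn^m\ge n^m$ so that $|\xi|\le c_J$ on $\{R_T<2n\}$, and let $c_i:=c_{i+1}+C_0(1+\delta c_{i+1})$. Then $c_0\le e^{C_0T}(c_J+C_0J)\lesssim n^\gamma$. Iterating \eqref{e:level} and using \eqref{e:exit} and \eqref{e:poly}, we get
\[
(Y_s-c_0)^+\le C_0^J\big(\E_s\big[|(Y_S-c_J)^+|^2\big]\big)^{1/2}\lesssim C_0^Jn^{\gamma'}e^{-n^2/C}\lesssim1,
\]
because $J=o(n^2)$. The same argument applies to $-Y$. Thus $|Y_s|\lesssim n^\gamma$ on $\{R_s\le n\}$ for every $n$, as required.

\textbf{Step 2.} Let $(Y',Z')$ be a second solution, and suppose that $Y_t=Y'_t$ for some $t$. Use \eqref{e:loc}, and apply Proposition~\ref{prop:stab} with $A=Cn^\kappa$ and $B=Cn^\gamma$. Condition \eqref{e:cond} says that $(AB^{2-2\tau})^{1/\tau}\lesssim n^2$. Hence, by \eqref{e:exit},
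\[
\big\|\one_{\Omega_0}\|(Y-Y',Z-Z')\|_{[s,S]}\big\|_{L^2}\lesssim n^\gamma\exp\Big\{C(t-s)n^2-\frac{n^2}{C(t-s)}\Big\},
\]
with $C$ independent of $s$ and $t$. If $t-s<1/C$, the right-hand side tends to zero as $n\to\infty$, and the solutions agree on $[s,t]$. Starting from $t=T$, we cover $[0,T]$ in finitely many steps.
\end{proof}

\subsection{Markovian BSDEs}

Assume \ref{M}, and let $P_t$ be the semigroup of $X$. Put $h^k:=h\circ\pi_k$ and $f^k(t,x,y,z):=f(t,\pi_kx,y,z)$. By \eqref{e:semigroup} and the contraction principle, the equation
\begin{equation}\label{e:mild}
u^k(t)=P_{T-t}h^k+\int_t^TP_{r-t}\big[f^k(r,\cdot,u^k,\nabla u^k\sigma)+g(u^k)\partial_r\eta^k\big]dr
\end{equation}
has a unique solution with $u^k$ and $\nabla u^k$ bounded on $[0,T)\times\R^d$.

\begin{theorem}\label{thm:markov}
Assume \ref{H0}, \ref{A0}, \ref{A1}, \ref{M} and $\eta\in C^{\tau,\lambda;\beta}$ with $\kappa\le2\tau$. Then, for every $N$, equation \eqref{e:BSDE} has exactly one solution. It belongs to $\bigcap_{q>1}\mathfrak H_{p,q}$, and $u^k(t,X_t)\to Y_t$ in probability for every $t$.
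\end{theorem}

\begin{proof}
Assumption \ref{T} holds with $m=2$. So a solution exists, and by \eqref{e:poly} every solution $(Y,Z)$ is in all the spaces $\mathfrak H_{p,q}$. It suffices to prove the stated convergence, since it determines $Y$, and hence $Z$.

\textbf{Step 1.} Write $\langle x\rangle:=e+|x|$, $\ell(x):=\log\langle x\rangle$, and
\[
w:=\langle x\rangle^2\ell^2,\qquad w_0:=\langle x\rangle^{2\tau},\qquad w_1:=w_0w^{1-\tau}=\langle x\rangle^2\ell^{2-2\tau}.
\]
These are weights in the sense of Appendix~\ref{app:B}. Let $u=u^k$ and
\[
K:=1+\sup_{x,\ s<t}\frac{(|u(t,x)-u(s,x)|\wedge1)^2}{w(x)(t-s)}.
\]
We show that $K$ is bounded uniformly in $k$. Integrating the derivatives of the transition density against $h^k(y)-h^k(x)$ and using \eqref{e:kernel}, we get
\begin{equation}\label{e:h}
|P_th^k|+|\nabla P_th^k|\lesssim\langle x\rangle^2,\qquad|P_th^k-P_sh^k|\lesssim\langle x\rangle|t-s|^{1/2}.
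\end{equation}
Since the source in \eqref{e:mild} is bounded, \eqref{e:h} and Lemma~\ref{lem:schauder} show that $K<\infty$.

Apply \eqref{e:young1} with $p=2$ to the path $u(\cdot,x)$, whose truncated variation on $[s,t]$ is at most $Kw(x)(t-s)$. With $\delta=t-s$, this gives
\[
\Big|\int_s^tg(u)\partial_r\eta^k(r,x)dr\Big|\lesssim w_0\delta^\tau(1+Kw\delta)^{1-\tau}\le K^{1-\tau}(w_0\delta^\tau+w_1\delta).
\]
Let $\phi(t):=\sup_x(|u|+|\nabla u|)(t,x)/w_1(x)$. By \eqref{e:mild}, \eqref{e:h} and Lemma~\ref{lem:schauder},
\[
\phi(t)\lesssim K^{1-\tau}+\int_t^T(r-t)^{-1/2}\phi(r)dr .
\]
Hence $\phi\lesssim K^{1-\tau}$, and $|f^k(t,x,u,\nabla u\sigma)|\lesssim K^{1-\tau}w_1$. We now apply Lemma~\ref{lem:schauder} to the whole source in \eqref{e:mild}:
\[
|u(t,x)-u(s,x)|\lesssim\langle x\rangle\delta^{1/2}+K^{1-\tau}(w_0\delta^\tau+w_1\delta)\log(eT/\delta).
\]
Suppose that $a:=w(x)\delta\le1$. Then $w_0\delta^\tau+w_1\delta=(a^\tau+a)\ell^{-2\tau}$ and $\log(eT/\delta)\lesssim\ell\log(e/a)$. As $\tau>1/2$, the right-hand side is at most $CK^{1-\tau}a^{1/2}$. Triples $(x,s,t)$ with $a>1$ contribute at most $1$ to the supremum defining $K$. Thus $K\lesssim K^{2-2\tau}$, and so $K\lesssim1$.

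\textbf{Step 2.} We prove a stability estimate whose rate does not involve the size of $Y$. In this proof let $Y^k_t:=u^k(t,X_t)$ and $Z^k_t:=(\nabla u^k\sigma)(t,X_t)$. By \eqref{e:ito}, this pair solves the BSDE with data $h^k,f^k,\eta^k$. Fix $s<t$, $n\ge2$ and $k\ge2n$. Use \eqref{e:loc}, and set $\rho_n:=(n\log n)^2$.

Let $[r_1,r_2]\subset[s,t]$ have length $\delta\le1/\rho_n$, and define
\[
I_{r_1,r_2}(y):=\one_{\Omega_0}\int_{r_1\wedge S}^{r_2\wedge S}\big(g(Y^k_r+y)-g(Y^k_r)\big)d\Lambda^k_r .
\]
We claim that for square integrable $\F_{r_1}$-measurable $y,y'$,
\begin{equation}\label{e:avg}
\|I_{r_1,r_2}(y)-I_{r_1,r_2}(y')\|_{L^2}\lesssim(\rho_n\delta)^\tau\|y-y'\|_{L^2}.
\end{equation}
First let $y,y'$ be deterministic, and put
\[
F(r,x):=\big(g(u^k(r,x)+y)-g(u^k(r,x)+y')\big)\partial_r\eta^k(r,x)\one_{\{|x|\le2n\}}.
\]
By Step~1 and \eqref{e:young2} with $p=2$, the integral of $F(\cdot,x)$ over a subinterval of $[r_1,r_2]$ of length $\delta'$ has norm at most $C(\rho_n\delta')^\tau|y-y'|$. So Lemma~\ref{lem:schauder} shows that $U(r):=\int_r^{r_2}P_{v-r}F(v)dv$ satisfies $|U|+\delta^{1/2}|\nabla U|\lesssim(\rho_n\delta)^\tau|y-y'|$. By \eqref{e:ito} and Doob's inequality,
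\[
\E_{r_1}\Big[\sup_{r_1\le v\le r_2}\Big|\int_{r_1}^vF(r,X_r)dr\Big|^2\Big]\lesssim(\rho_n\delta)^{2\tau}|y-y'|^2 .
\]
This gives \eqref{e:avg} for finitely valued $y,y'$, and then in general by approximation.

Set $D_r:=\one_{\Omega_0}(Y-Y^k)_{r\wedge S}$ and $\hat Z:=\one_{\Omega_0}\one_{[s,S]}(Z-Z^k)$. Then $dD=-d(\Gamma^1+\Gamma^2+\Gamma^3)+\hat ZdW$, where on $\Omega_0$ and up to time $S$,
\begin{gather*}
d\Gamma^1=\big(f(r,X,Y,Z)-f(r,X,Y^k,Z^k)\big)dr,\\
d\Gamma^2=\big(g(Y)-g(Y^k)\big)d\Lambda^k,\qquad d\Gamma^3=g(Y)d(\Lambda-\Lambda^k),
\end{gather*}
and $d\Gamma^i=0$ otherwise. Regard these processes as paths in the Hilbert space $L^2(\Omega)$, and let $[\,\cdot\,]$ denote their $2$-variation on $[r_1,r_2]$. Put
\[
\mathcal N:=\|D_{r_2}\|_{L^2}+[D]+\Big\|\int_{r_1}^{r_2}\hat ZdW\Big\|_{L^2}.
\]
By \eqref{e:young1}, \eqref{e:approx} and $\E[V_{0,T}(Y)]<\infty$, the path $\Gamma^3$ is $\tau'$-H\"older in $L^2(\Omega)$, and $[\Gamma^3]\le C_nk^{\tau'-\tau}$. The paths $\Gamma^1$ and $\Gamma^2$ have finite variation in $L^2(\Omega)$. The $2$-variation of $\int\hat ZdW$ equals the last term of $\mathcal N$. In particular $\mathcal N<\infty$. Since $D_{r_1}$ is orthogonal to the It\^o integral,
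\[
\mathcal N\lesssim\|D_{r_2}\|_{L^2}+[\Gamma^1]+[\Gamma^2]+[\Gamma^3],\qquad\text{and}\qquad[\Gamma^1]\lesssim\delta^{1/2}\mathcal N .
\]

By dominated convergence, each increment of $\Gamma^2$ is the $L^2$ limit of the Riemann sums $\sum_iI_{v_i,v_{i+1}}(D_{v_i})$. Removing the point $v_i$ changes such a sum by $I_{v_i,v_{i+1}}(D_{v_i})-I_{v_i,v_{i+1}}(D_{v_{i-1}})$. By \eqref{e:avg}, this has norm at most $C\rho_n^\tau(v_{i+1}-v_i)^\tau\|D_{v_i}-D_{v_{i-1}}\|_{L^2}$. Since $\tau+1/2>1$ and $I(0)=0$, Young's point-removal argument gives
\[
\|\Gamma^2_{v'}-\Gamma^2_v\|_{L^2}\lesssim\rho_n^\tau(v'-v)^\tau\mathcal N,\qquad r_1\le v<v'\le r_2 .
\]
Hence $[\Gamma^2]\lesssim(\rho_n\delta)^\tau\mathcal N$. If $\rho_n\delta$ is below a small constant, we conclude that
\[
\|D_{r_1}\|_{L^2}\le\mathcal N\le C\|D_{r_2}\|_{L^2}+C_nk^{\tau'-\tau}.
\]
Iteration over $[s,t]$ yields
\begin{equation}\label{e:ws}
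\|D_s\|_{L^2}\le Ce^{C(t-s)\rho_n}\|D_t\|_{L^2}+C_nk^{\tau'-\tau}.
\end{equation}

\textbf{Step 3.} Let $\epsilon(s,n):=\limsup_k\|(Y_s-Y^k_s)\one_{\{R_s\le n\}}\|_{L^2}$. It is nondecreasing in $n$, and $\epsilon(T,n)=0$. By Proposition~\ref{prop:apriori}, $\|Y-Y^k\|_{\infty;[0,T]}$ is bounded in $L^4$. So \eqref{e:ws} and \eqref{e:exit} give
\[
\epsilon(s,n)\le e^{C+C(t-s)\rho_n}\Big(\epsilon(t,2n)+e^{-n^2/(C(t-s))}\Big).
\]
Fix $s<T$, $j_0\ge1$ and $\theta:=1/(2C)$. Let $t_{j_0}:=s$ and $t_{j+1}:=(t_j+\theta/j)\wedge T$. The harmonic series diverges, so this sequence reaches $T$. Apply the last inequality on $[t_j,t_{j+1}]$ with $n=2^j$, and use $\sum_{i\le j}i4^i\le2j4^j$. We obtain
\[
\epsilon(s,2^{j_0})\le\sum_{j\ge j_0}\exp\Big\{Cj+\Big(2C\theta-\frac1{C\theta}\Big)j4^j\Big\}=\sum_{j\ge j_0}e^{Cj-j4^j}.
\]
Letting $j_0\to\infty$ gives $\epsilon(s,n)=0$ for every $n$, which completes the proof.
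\end{proof}

\section{Optimality of the growth conditions}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Fix $T>0$, $d,N,M\ge1$, $\beta,m\ge0$, and parameters satisfying \ref{H0}. In each of the following cases there are data satisfying \ref{A0} and \ref{A1}, with $\eta\in C^{\tau,\lambda;\beta}$, $g$ smooth, $f=f(t,y)$ deterministic and $f^0=0$, for which \eqref{e:BSDE} has two different solutions in $\bigcap_{q>1}\mathfrak H_{p,q}$.
\begin{itemize}
\item[(i)] $\kappa>2\tau$. One can take $X=W$ and $\xi=0$.
\item[(ii)] $\kappa+2(1-\tau)m>2\tau$. One can take $X$ to be a Brownian motion, $f=0$, and $\xi$ as in \ref{T}.
\item[(iii)] $\kappa>\kappa_N$. One can take $\xi$ to be bounded.
\end{itemize}
\end{theorem}

Part (i) shows that Theorem~\ref{thm:markov} is optimal. Condition \eqref{e:cond} fails exactly when (ii) or (iii) applies, so Theorem~\ref{thm:un} is optimal as well. The diffusion used in (iii) is degenerate and time-dependent, as \ref{A0} allows.

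Unused coordinates can be added, so we take $d=M=1$ and $N\le2$. In each example $\|Y\|_{\infty;[0,T]}$ will have all moments, and Proposition~\ref{prop:apriori} then gives the required integrability.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/2,\infty)$. All our drivers have the form
\begin{equation}\label{e:form}
\eta(t,x)=\sum_j\chi(x/x_j)c_j(t),\qquad\tfrac12\le x_j\to\infty,\qquad\|c_j\|_{\tau\Hol}\lesssim x_j^\kappa,
\end{equation}
where the $c_j$ are continuous, piecewise linear, and vanish outside disjoint open intervals. Such a driver belongs to $C^{\tau,\lambda;\beta}$. Indeed, at most two terms contribute to $\eta_{s,t}$, only terms with $x_j\le4r$ matter for $|x|\le r$, and $|\chi(x/x_j)-\chi(y/x_j)|\lesssim x_j^{-\lambda}|x-y|^\lambda$. Also $\partial_t\eta$ is bounded on each set $\{x\le r\}$, and $d\Lambda_t=\partial_t\eta(t,X_t)dt$.

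Fix also a smooth odd function $G$ such that
\[
G(y+1)=-G(y),\qquad G(y)=y\ \text{ for }|y|\le\tfrac14,\qquad0<G\le G(\tfrac12)=1\ \text{ on }(0,1).
\]
Then
\begin{equation}\label{e:cross}
\int_0^1\frac{dy}{1+vG(y)}\lesssim\frac{\log(2+v)}v,\qquad v>0 .
\end{equation}

\subsection{A Markovian counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $X=W$, $g=G$, $\xi=0$ and $f(y)=(y\wedge(2-y))^+$. The constants $0$ and $2$ satisfy \eqref{e:gen}, and $Y=0$ solves \eqref{e:BSDE}. Since $\kappa>2\tau$, there is $\rho\in(0,1/2)$ with $\rho\kappa>\tau(2-2\rho)$. For $j\ge j_0$, with $j_0$ large, put
\[
x_j:=j^\rho,\quad\ell_j:=j^{2\rho-2},\quad t_j:=T-\sum_{i\ge j}\ell_i>0,\quad a_j:=\log^2j,\quad\delta_j:=\ell_j/a_j^2,\quad s_j:=t_j+2\delta_j .
\]
We have $x_{j+1}-x_j\le\sqrt{\ell_j}\le x_j/2$ and $4\delta_j\le\ell_j$. Let $c_j$ fall linearly from $0$ to $-a_j$ on $[t_j,t_j+\delta_j]$, and return linearly to $0$ at time $s_j$. Then $\|c_j\|_{\tau\Hol}\le a_j\delta_j^{-\tau}\lesssim x_j^\kappa$. Define $\eta$ by \eqref{e:form}.

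Let $T_n:=\inf\{t:W_t\ge n\}$. On $[0,T_n\wedge T]$ the equation is a Lipschitz BSDE. Let $Y^n$ be its solution with terminal value $2\cdot\one_{\{T_n\le T\}}$, extended by the constant $2$ after $T_n$. The comparison theorem gives $0\le Y^{n+1}\le Y^n\le2$. By the stability of Lipschitz BSDEs on each $[0,T_n\wedge T]$, the limit $Y$ is a bounded solution of \eqref{e:BSDE}. To see that $Y\ne0$, we prove that for all $n$ and $j\ge j_0$,
\begin{equation}\label{e:front}
Y^n_{t_j}\ge\tfrac12\quad\text{on }\{W_{t_j}\ge x_j\}.
\end{equation}
This is clear if $x_j\ge n$. Suppose that it holds for $j+1$. On $[s_j,t_{j+1}]$ the driver vanishes and $f\ge0$. Hence there is a universal $\theta\in(0,1/2)$ such that
\[
Y^n_{s_j}\ge\tfrac12\P_{s_j}\{W_{t_{j+1}}\ge x_{j+1}\}\ge\theta\one_E,\qquad E:=\Big\{\min_{[t_j,s_j]}W\ge x_j-\sqrt{\ell_j}\Big\}.
\]
By comparison, $Y^n\ge\tilde Y$ on $[t_j,s_j]$, where $\tilde Y$ is the solution with terminal value $\theta\one_E$.

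Consider the ODE $y_t=\theta+\int_t^{s_j}(f(y_r)+G(y_r)\dot c_j(r))dr$. On $[s_j-\delta_j,s_j]$ we have $\dot c_j=v:=a_j/\delta_j$. Going backwards in time, $y$ increases with speed at least $\theta(1+vG(y))$ until it reaches $1$. By \eqref{e:cross} this takes time less than $\delta_j$, since $\log v=o(a_j)$. It cannot return below $1$, because $G(1)=0<f(1)$. Thus $y_{t_j}\ge1$.

On $E$ we have $\chi(W/x_j)=1$ throughout $[t_j,s_j]$. On $\{W_{t_j}\ge x_j\}$ we have $\P_{t_j}(E^c)\le e^{-a_j^2/4}$, and therefore
\[
\E_{t_j}|\tilde Y_t-y_t|\le(1+2a_j)e^{-a_j^2/4}+C\int_t^{s_j}(1+|\dot c_j(r)|)\,\E_{t_j}|\tilde Y_r-y_r|\,dr .
\]
Gronwall's inequality gives $|\tilde Y_{t_j}-y_{t_j}|\le Ce^{Ca_j-a_j^2/4}\le1/2$ if $j_0$ is large. This proves \eqref{e:front}.
\end{proof}

\subsection{Path-dependent terminal values}

In the next example one solution is a random walk on the zeros of $G$. The driver oscillates in step with the walk, so that it contracts small perturbations at every step. This compensates for the small probability that the walk stays confined while $X$ moves far out.

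\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
\textbf{Step 1.} Let $X=1+W$, $g=G$ and $f=0$. Split $[0,T/2)$ into consecutive intervals $J_k=[t_k,t_{k+1})$, $k\ge0$, of lengths $\ell_k=c(k+1)^{-2}$. Put
\[
n_k:=2^k,\qquad B_k:=\lceil3n_k^m\rceil,\qquad K_k:=2B_k^2n_k^2,\qquad a_k:=n_k^\kappa(\ell_k/K_k)^\tau .
\]
Divide $J_k$ into $K_k$ equal blocks, numbered $i=0,\dots,K_k-1$. Let $c_k$ vanish outside $J_k$, be linear with increment $(-1)^ia_k$ on the first half of block $i$, and be constant on the second half. Then $\|c_k\|_{\tau\Hol}\le2n_k^\kappa$. We take $\eta(t,x)=\sum_k\chi(x/n_k)c_k(t)$.

To the second half $[r,r']$ of a block we attach the sign $\varepsilon:=\operatorname{sgn}(2W_{(r+r')/2}-W_r-W_{r'})$. We define $Y$ and events $E_k$ recursively, starting from $Y_0=2$ and $E_{-1}=\Omega$. On the second half $[r,r']$ of a block of $J_k$, put
\[
Y_t:=Y_r+\one_{E_{k-1}}\one_{\{2\le Y_r\le B_k\}}\E_t[\varepsilon].
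\]
At all other times, including $t\ge T/2$, keep $Y$ constant. Set
\[
E_k:=E_{k-1}\cap\Big\{2\le Y_{t_{k+1}}\le B_k,\ \ \inf_{J_k}X\ge n_k/2,\ \ X_{t_{k+1}}\ge n_{k+1}\Big\}.
\]
Thus, on $E_{k-1}$, the process $Y$ performs during $J_k$ a simple random walk absorbed at $1$ and $B_k+1$. Let $k^*$ be the first $k$ for which $E_k$ fails. Then $n_{k^*}\le\|X\|_{\infty;[0,T]}$ and $1\le Y\le B_{k^*}+1$. So $\xi:=Y_T$ satisfies \ref{T}. The process $Y$ is a continuous martingale, and $G(Y)=0$ whenever the driver moves. Hence $Y$ solves \eqref{e:BSDE}.

\textbf{Step 2.} We show that
\begin{equation}\label{e:pk}
p_k:=\P_{t_k}(E_k)\ge\exp\{-C(k+1)^2n_k^2\}\quad\text{on }E_{k-1}.
\end{equation}
The function $\sin(\pi(y-1)/B_k)$ is an eigenfunction of the absorbed walk, with eigenvalue $\cos(\pi/B_k)$. So the proportion of sign sequences for which the walk is not absorbed in $J_k$ is at least
\[
\sin(\pi/B_k)\cos(\pi/B_k)^{K_k}\ge e^{-Cn_k^2}.
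\]
Let $\mathcal T_\rho$ be the event that $|W_t-W_{t_k}-2n_k(t-t_k)/\ell_k|\le\rho$ on $J_k$. On $E_{k-1}\cap\mathcal T_{n_k/2}$, both conditions on $X$ in $E_k$ hold. By the Cameron--Martin formula and symmetry, $\P(\mathcal T_{n_k/6})\ge C^{-1}e^{-2n_k^2/\ell_k}$.

Now reflect the Brownian bridges over any chosen set of second halves. This preserves Wiener measure, reverses the corresponding signs, and maps $\mathcal T_\rho$ into $\mathcal T_{3\rho}$. Hence each sign sequence occurs together with $\mathcal T_{n_k/2}$ with probability at least $2^{-K_k}\P(\mathcal T_{n_k/6})$. Summing over the sequences without absorption gives \eqref{e:pk}.

\textbf{Step 3.} For $t\in J_k$ let $H_t:=\P_t(E_k)/(p_0\cdots p_k)$, with $0/0=0$, and let $H_t:=0$ for $t\ge T/2$. Then $H$ is a continuous martingale on each $[0,t_k]$, $H_0=1$, and $H$ vanishes from time $t_{k^*+1}$ on. Let $L_t$ be the total variation of $\sum_kc_k$ on $[0,t]$. For $t\in J_k$, \eqref{e:pk} gives
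\[
H_te^{-L_t}\le\exp\Big\{C(k+1)^2n_k^2-\sum_{j<k}K_ja_j\Big\},\qquad K_ja_j\ge C^{-1}(j+1)^{-2}n_j^{\kappa+2(1-\tau)(m+1)}.
\]
The hypothesis of (ii) says that the last exponent is larger than $2$. So $He^{-L}$ is bounded, and $D:=\theta He^{-L}$ takes values in $[0,1/4]$ for some constant $\theta>0$. We have $dD=-D\,dL+\theta e^{-L}dH$.

Let $t$ be in the first half of block $i$ of $J_k$. On $\{H_t>0\}$ we have a.s.\ $X_t\ge n_k/2$, and the walk has never been absorbed, so $Y_t$ is an integer with the parity of $i$. There $G(Y_t+D_t)=(-1)^iD_t$ and $\dot\Lambda_t=(-1)^i\dot L_t$. On $\{H_t=0\}$ we have $G(Y_t+D_t)=0$. Thus $G(Y+D)d\Lambda=D\,dL$. It follows that $Y+D$ is a second solution, with the same terminal value and with $D_0=\theta>0$.
\end{proof}

\subsection{Bounded terminal values}

We use the interval $[T/2,T]$ to bring the common value of the two solutions into a fixed ball.

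\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
Since $\kappa>\kappa_N$, we can choose $0\le m<\kappa/\tau_N$ with $\kappa+2(1-\tau)m>2\tau$. On $[0,T/2]$, keep $\eta$, $Y$ and $D$ from the previous proof, as functionals of $W$, and keep $f=0$. Replace the forward process by the solution of
\[
dX_t=\sigma(t,X_t)dW_t,\quad X_0=1,\qquad\sigma(t,x):=\sum_k\one_{J_k}(t)\chi(x/n_k).
\]
It satisfies \ref{A0}, and it agrees with $1+W$ as long as $H>0$. So $Y$ and $Y+D$ still satisfy the equation on $[0,T/2]$. For $t\ge t_k$ the function $\sigma(t,\cdot)$ vanishes at $n_k/4$. Hence $X_t=X_{T/2}\ge n_{k^*}/4$ for $t\ge T/2$.

Add to $\eta$ the terms $\chi(2x/n_k)\tilde c_k(t)$, where $\tilde c_k$ is supported in $J'_k:=T/2+J_k$ and is specified below. Along each path only finitely many of these terms are active, and $d\Lambda=d\tilde c_{k^*}$ on $J'_{k^*}$. It remains to continue $Y$ forwards from $T/2$, so that it satisfies \eqref{e:gen} and $\xi:=Y_T$ is bounded. The two solutions will coincide on $[T/2,T]$.

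\textbf{Case $N=1$.} Let $f(t,y):=\one_{[T/2,T]}(t)(y^+\wedge1)$. Let $\tilde c_k$ consist of $B_k$ equal symmetric teeth of height $a=C_2(k+1)$. Each side of a tooth has duration $\delta=\ell_k/(2B_k)$ and slope $\pm v$, where $v=a/\delta$. If $C_2$ is large, the integral in \eqref{e:cross} is at most $\delta$ for all $k$. Moreover,
\[
\|\tilde c_k\|_{\tau\Hol}\lesssim(k+1)^3n_k^{m\tau}\lesssim n_k^\kappa .
\]
Continue with $Z=0$, so that $\dot Y=-f(t,Y)-G(Y)\dot\Lambda$. Then $Y$ stays nonnegative and cannot cross an integer upwards. Suppose that $Y\le j$ at the start of a tooth in $J'_{k^*}$, where $j\ge2$ is an integer. On one side of the tooth, the velocity on $[j-1,j]$ is $-(1+v|G|)$. So $Y\le j-1$ at the end of the tooth. Since $Y_{T/2}\le B_{k^*}+1$, we obtain $0\le Y_T\le1$.

\textbf{Case $N=2$.} Let $f=0$ and
\[
g(y):=\varphi(y)\chi(|y|)\frac y{|y|},\qquad\varphi(y):=G(y^1+2\sin y^2).
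\]
For $y^1\ge1$ we have $g(y^1,0)=(G(y^1),0)$. So the two solutions on $[0,T/2]$ can be placed on the horizontal axis.

Every segment of length $20$ in $\R^2$ contains a point with $\varphi=1$ and a point with $\varphi=-1$. To see this, it suffices to show that $y^1+2\sin y^2$ has oscillation at least $2$ on the segment. This is clear if $y^1$ varies by at least $10$. Otherwise $y^2$ varies by more than $3\pi$, and the segment contains three consecutive extrema of $\sin y^2$. The second difference at these three points is $\pm8$, so the oscillation is at least $4$.

Let $i_0$ be a large integer and $I_k:=(B_k+1)^2$. In $J'_k$ we place consecutive rounds, labelled $i=I_k,I_k-1,\dots,i_0+1$. Round $i$ has length
\[
\ell_k\,i^{-1/(2\tau)}\Big/\sum_{j=1}^{I_k}j^{-1/(2\tau)}
\]
and consists of four equal parts. In these parts $\tilde c_k$ equals $0$, rises linearly to $\alpha_i:=801\,i^{-1/2}$, stays constant, and falls linearly to $0$. Since $\tau>1/2$,
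\[
\|\tilde c_k\|_{\tau\Hol}\lesssim\ell_k^{-\tau}I_k^{\tau-1/2}\lesssim(k+1)^2n_k^{m(2\tau-1)}\lesssim n_k^\kappa .
\]

If $Z=0$ during a round, then $Y$ follows the flow of $g$ and retraces its path. We make this choice, except in a round $i$ of $J'_{k^*}$ that starts with $i-1<|Y|^2\le i$. In the first part of such a round, $Y$ moves on the line through its current position that is perpendicular to the radius. It ends at one of the nearest points with $\varphi=1$ on either side, and it stays put if $\varphi(Y)=1$ already. We select between the two points by a function of the Brownian increment, with probabilities that give mean displacement zero, and let $Y$ be the corresponding martingale. In the third part we do the same with $\varphi=-1$. In the other two parts $Z=0$.

If $i_0$ is large, then $|Y|\ge\sqrt i/2$ during the round. So each martingale move increases $|Y|$ by at most $400\,i^{-1/2}$. During each of the two flows $|\varphi(Y)|\ge1/2$, and the motion is radially inwards, so $|Y|$ decreases by at least $\alpha_i/2$. The round therefore ends with $|Y|\le\sqrt i-i^{-1/2}\le\sqrt{i-1}$. By induction $|Y_T|^2\le i_0$. Finally, $\|Y\|_{\infty;[0,T]}\le B_{k^*}+C$ has all moments.
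\end{proof}

\section{Application: a nonlinear Feynman--Kac formula}\label{sec:app}

Under \ref{M}, consider the Young PDE
\begin{equation}\label{e:PDE}
-\partial_tu=\tfrac12\operatorname{tr}[\sigma\sigma^\top\nabla^2u]+\nabla u\,b+f(t,x,u,\nabla u\,\sigma)+g(u)\partial_t\eta,\qquad u(T,\cdot)=h,
\end{equation}
for $u:[0,T]\times\R^d\to\R^N$. We interpret it as the limit of the regularized problems \eqref{e:mild}. Let $X^{t,x}$ be the diffusion started from $x$ at time $t$, and let $(Y^{t,x},Z^{t,x})$ solve the corresponding BSDE on $[t,T]$.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:markov}, $u^k$ converges pointwise to $u(t,x):=Y^{t,x}_t$, and $Y^{t,x}_s=u(s,X^{t,x}_s)$ a.s.\ for every $s\in[t,T]$. This applies to almost every realization of a fractional Brownian sheet whose Hurst parameters satisfy
\[
H_0+\tfrac12\min_{1\le j\le d}H_j>1,\qquad H_1+\dots+H_d<2H_0 .
\]
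\end{corollary}

\begin{proof}
On $[t,T]$, the function $u^k$ depends on $\eta$ only through its increments after time $t$. So Theorem~\ref{thm:markov} applies on $[t,T]$, and gives $u^k(s,X^{t,x}_s)\to Y^{t,x}_s$ in probability. The case $s=t$ is the pointwise convergence, and the general case then gives the representation.

By \cite[Lemma~A.4]{I}, for each small $\theta>0$ the sheet is a.s.\ in $C^{\tau,\lambda;\beta}$ with $\tau=H_0-\theta$, $\lambda=\min_{j\ge1}H_j-\theta$ and $\kappa=\sum_{j\ge1}H_j+\theta$. For small $\theta$ and $p$ close to $2$, these parameters satisfy \ref{H0} and $\kappa\le2\tau$.
\end{proof}

\appendix

\section{Some facts on the truncated variation}\label{app:A}

\begin{lemma}\label{lem:young}
Let $p\ge2$ and $\tau\le1$ satisfy $\tau+1/p>1$. Let $y,y'$ be continuous paths of finite $p$-variation on $[s,t]$, let $\Lambda$ be $\tau$-H\"older, and put $a:=\|\Lambda\|_{\tau\Hol}(t-s)^\tau$. For $g$ as in \ref{A1},
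\begin{align}
\Big\|\int g(y)d\Lambda\Big\|_p&\lesssim a\,(1+V(y))^{1-\tau},\label{e:young1}\\
\Big\|\int(g(y)-g(y'))d\Lambda\Big\|_p&\lesssim a\,(1+V(y)+V(y'))^{1-\tau}\big(\|y-y'\|_\infty+\|y-y'\|_p\big).\label{e:young2}
\end{align}
\end{lemma}

\begin{proof}
By continuity and superadditivity, $[s,t]$ splits into $n\le1+V(y)+V(y')$ intervals $I$ on which $V(y)+V(y')\le1$. On each of them, a bounded Lipschitz function of $(y,y')$ has $p$-variation at most $C$. This applies to $g(y)$, and to $\bar g:=\int_0^1\nabla g(y'+\theta(y-y'))d\theta$, which satisfies $g(y)-g(y')=\bar g\,(y-y')$. Use the Young--Lo\`eve estimate
\[
\Big\|\int\alpha\,d\Lambda\Big\|_{p;I}\lesssim\|\Lambda\|_{\tau\Hol}|I|^\tau(\|\alpha\|_{\infty;I}+\|\alpha\|_{p;I})
\]
and sum, noting that $\sum_I|I|^\tau\le(t-s)^\tau n^{1-\tau}$. For \eqref{e:young1}, take $y'$ constant.
\end{proof}

The next proof uses the jump counting behind L\'epingle's inequality \cite{Lep}.

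\begin{lemma}\label{lem:mart}
Let $p>2$, $r>0$ and $\mathcal M=\int ZdW$. For stopping times $S_0\le S_1\le T$,
\[
\E_{S_0}\big[V_{S_0,S_1}(\mathcal M)^r\big]\lesssim\E_{S_0}\Big[\Big(1+\int_{S_0}^{S_1}|Z_t|^2dt\Big)^r\Big].
\]
\end{lemma}

\begin{proof}
Starting from $S_0$, mark each time at which $\mathcal M$ reaches distance $\delta$ from its value at the previous mark. Let $\nu_\delta$ be the number of marks in $(S_0,S_1]$. Then $\delta^2\E_{S_0}[\nu_\delta]\le\E_{S_0}\int_{S_0}^{S_1}|Z|^2dt$. An interval over which the increment exceeds $2\delta$ has a mark in its interior. Hence $V_{S_0,S_1}(\mathcal M)\le\sum_{j\ge0}2^{-jp}\nu_{2^{-j-2}}$. Since $p>2$,
\begin{equation}\label{e:dom}
\E_{S_0}[V_{S_0,S_1}(\mathcal M)]\lesssim\E_{S_0}\int_{S_0}^{S_1}|Z_t|^2dt .
\end{equation}

We recall two inequalities for continuous adapted nondecreasing processes $U,U'$ starting at $0$; see \cite{LLP}. If $\E[U_S]\le\E[U'_S]$ for all stopping times $S\le T$, then $\E[U_T^r]\le C_r\E[(U'_T)^r]$ for $r\le1$ (Lenglart). If $\E_S[U_T-U_S]\le\E_S[\zeta]$ for all such $S$, then $\|U_T\|_{L^r}\le r\|\zeta\|_{L^r}$ for $r\ge1$ (Garsia).

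Set $Z=0$ outside $[S_0,S_1]$, and take $U_t=V_{0,t}(\mathcal M)$. Each term of a truncated variation is at most $1$, so $U_T-U_S\le1+V_{S,T}(\mathcal M)$. By \eqref{e:dom}, both inequalities apply, with $U'_t=C\int_0^t|Z_s|^2ds$ and $\zeta=1+U'_T$. The same argument under $\P(\,\cdot\,|\Omega_0)$, for $\Omega_0\in\F_{S_0}$, gives the conditional statement.
\end{proof}

\section{Estimates for elliptic diffusions}\label{app:B}

Under \ref{A0} and \ref{M}, the transition density of $X$ is the fundamental solution of the Kolmogorov equation. It satisfies
\begin{equation}\label{e:kernel}
p_t(x,y)+t^{1/2}|\nabla_xp_t(x,y)|+t|\partial_tp_t(x,y)|\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad0<t\le T;
\end{equation}
see \cite[Chapter~6]{Fr} and \cite[Chapter~IV, \S13]{LSU}. Call $w>0$ a \emph{weight} if $w(y)\le w(x)(1+|x-y|)^4$ for all $x,y$. Put $Q_t:=\partial_tP_t$. The semigroup property gives $\partial_tQ_t=Q_{t/2}Q_{t/2}$ and $\nabla Q_t=\nabla P_{t/2}Q_{t/2}$. Hence, for a Borel function $\phi$ with $|\phi|\le w$,
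\begin{equation}\label{e:semigroup}
|P_t\phi|+t^{1/2}|\nabla P_t\phi|+t|Q_t\phi|+t^{3/2}|\nabla Q_t\phi|+t^2|\partial_tQ_t\phi|\lesssim w .
\end{equation}

Let $\phi$ be bounded and Lipschitz, let $F$ be bounded and Borel, and put $U(t)=P_{t_0-t}\phi+\int_t^{t_0}P_{r-t}F(r)dr$. Then
\begin{equation}\label{e:ito}
dU(t,X_t)=-F(t,X_t)dt+(\nabla U\sigma)(t,X_t)dW_t .
\end{equation}
For smooth $F$ with bounded derivatives, this is It\^o's formula. The general case follows by mollifying $F$, since by \eqref{e:kernel} the corresponding $U$ and $\nabla U$ converge boundedly and pointwise.

\begin{lemma}\label{lem:schauder}
Let $w_0,w_1$ be weights or zero, and put $\psi(\delta):=w_0\delta^\tau+w_1\delta$. Let $F$ be bounded and Borel on $[s_0,t_0]\times\R^d$, with $|\int_s^tF(r)dr|\le\psi(t-s)$ for all $s<t$ in $[s_0,t_0]$. Then $U(t):=\int_t^{t_0}P_{r-t}F(r)dr$ satisfies, pointwise in $x$,
\begin{gather*}
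|U(t)|+(t_0-t)^{1/2}|\nabla U(t)|\lesssim\psi(t_0-t),\\
|U(t)-U(s)|\lesssim\psi(t-s)\log\frac{eT}{t-s}.
\end{gather*}
\end{lemma}

\begin{proof}
Put $l=t_0-t$ and $\Phi_a=\int_t^{t+a}F(r)dr$. Integration by parts gives
\[
U(t)=P_l\Phi_l-\int_0^lQ_a\Phi_a\,da .
\]
The first bound follows from \eqref{e:semigroup}, since $\tau>1/2$. For the second, let $\delta=t-s$ and write
\[
U(s)-U(t)=\int_s^tP_{r-s}F(r)dr+(P_{l+\delta}-P_l)\Phi_l-\int_0^l(Q_{a+\delta}-Q_a)\Phi_a\,da .
\]
By the first bound and \eqref{e:semigroup}, the right-hand side is bounded by a constant times
\[
\psi(\delta)+\Big(1\wedge\frac\delta l\Big)\psi(l)+\int_0^T\Big(1\wedge\frac\delta a\Big)\psi(a)\frac{da}a .
\]
Since $\psi(a)\delta/a\le\psi(\delta)$ for $a\ge\delta$, this is at most $C\psi(\delta)\log(eT/\delta)$.
\end{proof}

\end{document}
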